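# Quantum ergodicity on the sphere from a Wronskian identity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brooks, Le Masson and Lindenstrauss proved quantum ergodicity for spherical harmonics that are eigenfunctions of an averaging operator over free rotations. We give a one-page proof, using a Wronskian identity and dominated convergence. We also give an elementary proof of their logarithmic rate for algebraic rotations. It does not use the Bourgain–Gamburd spectral gap theorem, and it applies to all $L^2$ test functions.

## 1. Results and previous work

Let $g_1,\dots,g_N\in \mathrm{SO}(3)$, $N\ge2$, freely generate a group $\Gamma$, with word length $|w|$. Put
$$S=\{g_1^{\pm1},\dots,g_N^{\pm1}\},\qquad q=2N-1,\qquad R_gf(x)=f(g^{-1}x),\qquad A=\sum_{g\in S}R_g .$$
Integrals over $\mathbb S^2$ use the uniform probability measure. We write $\langle f,h\rangle=\int f\bar h$, and $\|f\|$ is the $L^2$ norm.

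Let $\mathcal H_s$ be the space of spherical harmonics of degree $s$, of dimension $d=2s+1$. Let $\psi_1,\dots,\psi_d$ be any orthonormal basis of $\mathcal H_s$ consisting of eigenfunctions of $A$. For $a\in L^2(\mathbb S^2)$ set
$$\operatorname{Var}_s(a)=\frac1d\sum_{j=1}^d|\langle a\psi_j,\psi_j\rangle|^2 .$$
Its square root is a seminorm. Since $\langle a\psi_j,\psi_j\rangle-\int a=\langle (a-\int a)\psi_j,\psi_j\rangle$, it suffices to consider $a$ in the space $L^2_0$ of functions of mean zero.

**Theorem 1.** *For every $a\in L^2_0$, $\operatorname{Var}_s(a)\to0$ as $s\to\infty$. The same holds if one averages only over those $\psi_j$ whose eigenvalue lies in a fixed subinterval of $[-2\sqrt q,2\sqrt q]$ of positive length.*

Let $\delta(n)=\min\{\|w-I\|_{\rm op}: w\in\Gamma,\ 1\le |w|\le n\}$, which is positive.

**Theorem 2.** *There is a constant $C$, depending only on $g_1,\dots,g_N$, such that for all integers $s,T\ge1$ and all $a\in L_0^2$,*
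$$\operatorname{Var}_s(a)\le C\Big(\frac1T+\frac{q^{3T}}{s\,\delta(4T)}\Big)\|a\|^2. \tag{1}$$
*If the $g_i$ have algebraic entries, then $\operatorname{Var}_s(a)\le C\|a\|^2/\log s$ for $s\ge2$.*

### Previous work

Brooks, Le Masson and Lindenstrauss proved Theorem 1 for continuous $a$ [BLL, Theorem 1 and Corollary 2]. Their operator is $T_q=A/\sqrt q$. For algebraic rotations they proved the bound $C\|a\|_\infty^2/\log s$ [BLL, Theorem 3]. (The arXiv version omits the square, which homogeneity requires.) I know of no other proof of these results on the sphere.

Their proof uses:

- the explicit kernel of a Chebyshev wave propagator, decomposed over intersections of spheres in a tree;
- the spectral theory of the non-backtracking operator;
- a separate treatment of points near the axes of short words;
- for the rate, the spectral gap theorem of Bourgain and Gamburd [BG], which rests on sum-product theory.

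The analogous theorem for regular expander graphs is due to Anantharaman and Le Masson [ALM]. Further proofs appear in [BLL] and [A], and [BLS] develops a resolvent method for Schreier graphs. The simplest graph proof I know is the shortest of Anantharaman's proofs in [A], also presented in [AS, §2]. It uses a commutator identity on spaces of non-backtracking paths to replace a divergence by an average of many orthogonal operators. Identity (5) below is a pointwise, one-edge form of her identity, and the averaging that follows it is hers as well.

### What is new

**The proof of Theorem 1** (§2) uses none of the four ingredients listed above, and no operators on path spaces. The dynamical part is a two-line Wronskian computation. The passage from the tree to the sphere is dominated convergence.

**The proof of Theorem 2** (§3) shows that the Bourgain–Gamburd theorem is unnecessary. Compressing a test function of degree $l$ to $\mathcal H_s$ gains a factor $l^{-1/4}$. We can therefore afford a Poincaré inequality that loses $l^{1/4}$, and such an inequality is elementary.

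**The statements are stronger.** The $L^2$ norm replaces the $L^\infty$ norm, and (1) holds for every free tuple. In particular, the convergence in Theorem 1 is uniform on the unit ball of $L^2_0$.

### Classical facts used

Let $P_s$ be the Legendre polynomial, so that $|P_s|\le P_s(1)=1$ on $[-1,1]$. We use the addition formula and Bernstein's inequality [Sz, Theorem 7.3.3]:
$$\frac1d\sum_{j}\psi_j(x)\overline{\psi_j(y)}=P_s(x\cdot y),\qquad |P_s(\cos\theta)|\le\frac1{\sqrt{s\sin\theta}}\quad(s\ge 1,\ 0<\theta<\pi). \tag{2}$$
We also use that $\Gamma$ is dense in $\mathrm{SO}(3)$. Indeed, every proper closed subgroup is finite or conjugate to $\mathrm{SO}(2)$ or $\mathrm O(2)$, and so contains no nonabelian free group.

## 2. Proof of Theorem 1

**Lemma 3.** *Let $g\in S$, $T\ge1$ and $b\in L^2$. There is an operator $K=\sum_{|w|\le 2T}k_wR_w$, where each function $k_w$ is a linear combination of rotates of $b$, such that*
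$$\langle (b-R_gb)\psi,\psi\rangle=\langle K\psi,\psi\rangle \tag{3}$$
*for every continuous eigenfunction $\psi$ of $A$. Moreover, for every rotation-invariant seminorm $\nu$ on $L^2$,*
$$\sum_w\nu(k_w)^2\le\frac{4q}T\,\nu(b)^2,\qquad \sum_w\nu(k_w)\le 2q^T\nu(b). \tag{4}$$

*Proof.* Consider the Cayley tree of $\Gamma$, with edges $\{w,hw\}$ for $h\in S$. Deleting the edge $\{I,g\}$ leaves two rooted trees. Their $n$-th generations are
$$U_n=\{\text{reduced words of length $n$ not ending in }g\},\qquad V_n=\{\text{reduced words of length $n+1$ ending in }g\},$$
each of size $q^n$. Let $A\psi=\lambda\psi$, so that $\lambda$ is real. Fix $x\in\mathbb S^2$ and put
$$\alpha_n=\sum_{u\in U_n}\psi(ux),\qquad \beta_n=\sum_{v\in V_n}\psi(vx).$$
Summing the eigenvalue equation over a generation gives $\alpha_1=\lambda\alpha_0-\beta_0$, $\beta_1=\lambda\beta_0-\alpha_0$, and
$$\alpha_{n+1}=\lambda\alpha_n-q\alpha_{n-1},\qquad \beta_{n+1}=\lambda\beta_n-q\beta_{n-1}\qquad(n\ge1).$$
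Hence the Wronskian $W_n=\alpha_{n+1}\bar\beta_n-\alpha_n\bar\beta_{n+1}$ satisfies $W_0=|\alpha_0|^2-|\beta_0|^2$ and $W_n=qW_{n-1}$. That is,
$$\boxed{\ |\psi(x)|^2-|\psi(gx)|^2=q^{-n}\big(\alpha_{n+1}\bar\beta_n-\alpha_n\bar\beta_{n+1}\big)\quad\text{for all }n\ge0.\ } \tag{5}$$

Averaging (5) over $0\le n<T$ gives
$$|\psi(x)|^2-|\psi(gx)|^2=\sum_{u,v}c_{u,v}\,\psi(ux)\overline{\psi(vx)} .$$
Here $c_{u,v}=q^{-n}/T$ on $U_{n+1}\times V_n$ and $c_{u,v}=-q^{-n}/T$ on $U_n\times V_{n+1}$ for $n<T$, and $c_{u,v}=0$ elsewhere. Each of these product sets has $q^{2n+1}$ elements, so
$$\sum c_{u,v}^2=2q/T,\qquad \sum|c_{u,v}|\le2q^T.$$
Multiply the averaged identity by $b(x)$, integrate, and substitute $y=vx$ in each term on the right. This gives (3) with
$$k_w=\sum_{vu^{-1}=w}c_{u,v}\,R_vb .$$

Since $v$ ends in $g$ and $u$ does not, the word $w=vu^{-1}$ is reduced, of length $2n+2$. Thus $w$ determines $n$, and $v$ is the initial segment of $w$ of length $n+1$ or $n+2$. So each $k_w$ has at most two terms, and (4) follows. ∎

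*Proof of Theorem 1.* By (3), Cauchy–Schwarz and the addition formula,
$$\operatorname{Var}_s(b-R_gb)\le\frac1d\sum_j\|K\psi_j\|^2=\sum_{w,w'}\int k_w(x)\overline{k_{w'}(x)}\,P_s\big(w^{-1}x\cdot w'^{-1}x\big)\,dx .$$
If $w\ne w'$, then $w'w^{-1}\neq\pm I$, so $w^{-1}x\ne\pm w'^{-1}x$ for almost every $x$. By (2) and dominated convergence, these terms tend to $0$. Hence
$$\limsup_{s\to\infty}\operatorname{Var}_s(b-R_gb)\le\sum_w\|k_w\|^2\le\frac{4q}T\|b\|^2 .$$
As $T$ is arbitrary, $\operatorname{Var}_s(b-R_gb)\to0$.

The addition formula also gives
$$\operatorname{Var}_s(a)\le\frac1d\sum_j\|a\psi_j\|^2=\|a\|^2. \tag{6}$$
So $\{a:\operatorname{Var}_s(a)\to0\}$ is a closed subspace of $L^2$, and it contains every $b-R_gb$. A function orthogonal to it is $\Gamma$-invariant, hence constant because $\Gamma$ is dense. The subspace therefore contains $L^2_0$. This proves the first assertion.

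For the second, the same dominated convergence shows that
$$\frac1d\operatorname{tr}(R_w|_{\mathcal H_s})=\int P_s(w^{-1}x\cdot x)\,dx\to0\qquad(w\ne I).$$
Thus $\frac1d\operatorname{tr}(A^n|_{\mathcal H_s})$ tends to the number of closed walks of length $n$ at a vertex of the $(q+1)$-regular tree. These numbers are the moments of the Kesten–McKay law, which has positive density on $(-2\sqrt q,2\sqrt q)$. So the proportion of eigenvalues in the given interval has a positive limit, and the second assertion follows from the first. ∎

## 3. The rate, without a spectral gap

From now on $s\ge1$, and $C,c>0$ denote constants depending only on $g_1,\dots,g_N$.

Let $\Pi$ be the orthogonal projection onto $\mathcal H_s$. For $f\in L^2$, define the operator $M_f$ on $\mathcal H_s$ by $M_f\psi=\Pi(f\psi)$, and put
$$\nu(f)^2=\frac1d\operatorname{tr}(M_f^*M_f).$$
We have $M_f^*=M_{\bar f}$ and $M_{R_gf}=R_gM_fR_g^{-1}$. So $\nu$ is a rotation-invariant seminorm, and $\operatorname{Var}_s(f)\le\nu(f)^2$.

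We use the angular momentum operators $J_y=-i\,y\cdot(x\times\nabla)$, $y\in\mathbb R^3$. They are derivations preserving each $\mathcal H_l$, with the following textbook properties [E].

- If $r$ is the rotation by $\theta$ about a unit vector $y$, then $R_r=e^{-i\theta J_y}$. On $\mathcal H_l$, the operator $J_y$ is self-adjoint with eigenvalues $-l,\dots,l$.
- Let $J_1,J_2,J_3$ correspond to a positively oriented orthonormal frame, and let $J_+=J_1+iJ_2$. Then $J_1^2+J_2^2+J_3^2=l(l+1)$ on $\mathcal H_l$. Moreover, $\mathcal H_l$ has an orthonormal basis $Y_{-l},\dots,Y_l$ with
$$J_3Y_m=mY_m,\qquad J_+Y_m=\sqrt{(l-m)(l+m+1)}\;Y_{m+1}.$$

The next two lemmas are the gain and the loss that will cancel. The third is a quantitative substitute for dominated convergence.

**Lemma 4.** *If $f=\sum_{l\ge1}f_l$ with $f_l\in\mathcal H_l$, then $\nu(f)^2\le10\sum_l l^{-1/2}\|f_l\|^2$.*

*Proof.* Expand $d\cdot P_s^2=\sum_l\kappa_l(2l+1)P_l$, where $\kappa_l=\frac d2\int_{-1}^1P_s(t)^2P_l(t)\,dt$. By the addition formula, $(2l+1)P_l(x\cdot y)$ is the kernel of the projection onto $\mathcal H_l$. Hence
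$$\nu(f)^2=\frac1d\sum_{j,k}|\langle f\psi_j,\psi_k\rangle|^2=d\iint f(x)\overline{f(y)}\,P_s(x\cdot y)^2\,dx\,dy=\sum_l\kappa_l\|f_l\|^2 .$$
Bernstein's inequality gives
$$|\kappa_l|\le\frac{d}{2s\sqrt l}\int_0^\pi\frac{d\theta}{\sqrt{\sin\theta}}\le\frac{3\pi}{\sqrt l}.\qquad ∎$$

**Lemma 5.** *If $l\ge1$ and $f\in\mathcal H_l$, then $\|f\|\le C\,l^{1/4}\max_{g\in S}\|f-R_gf\|$.*

This is known even with a power of $\log(l+1)$ in place of $l^{1/4}$ [D, V]. The weak form needs only the simplest version of the Solovay–Kitaev commutator idea.

*Proof.* We find a word $w$ of length at most $Cl^{1/4}$ with $\|f-R_wf\|\ge c\|f\|$. This suffices, because $\|f-R_wf\|\le|w|\max_{g\in S}\|f-R_gf\|$.

Let $\varepsilon=1/100$. Fix a finite set $F\subset\Gamma$ that is $\varepsilon$-dense in $\mathrm{SO}(3)$ in operator norm. Then for any unit vectors $y,z$, some $\gamma\in F$ satisfies $|\gamma y-z|\le\varepsilon$.

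*Choosing the angle.* Let $h\in\Gamma$ be a rotation by $\theta\in(0,\pi]$ about $y$. Taking $z$ at distance $2\varepsilon$ from $y$, we find $\gamma\in F$ with $t=|\gamma y-y|\in[\varepsilon,3\varepsilon]$. The commutator $h'=(\gamma h\gamma^{-1})h^{-1}$ is represented by the unit quaternion
$$\big(\cos\tfrac\theta2+\gamma y\,\sin\tfrac\theta2\big)\big(\cos\tfrac\theta2-y\,\sin\tfrac\theta2\big),$$
whose real part is $1-\frac{t^2}2\sin^2\frac\theta2$. So the angle $\theta'\in(0,\pi]$ of $h'$ satisfies $2\sin\frac{\theta'}4=t\sin\frac\theta2$. Since $2x/\pi\le\sin x\le x$ on $[0,\pi/2]$, we obtain
$$\theta/200\le\theta'\le\theta/16,\qquad\text{while}\qquad |h'|\le2|h|+C .$$

Iterate this from $h_0=g_1$ to get words $h_k$ with angles $\theta_k$ and lengths $|h_k|\le C2^k$. Stop at the first $k$ with $\theta_k\le\theta_0/l$. Then $16^k\le16\,l$, so
$$|h_k|\le Cl^{1/4},\qquad \theta_0/200\le l\theta_k\le\pi .$$

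*Choosing the axis.* Since $\sum_i\|J_if\|^2=l(l+1)\|f\|^2$, some unit vector $z$ satisfies $\|J_zf\|\ge l\|f\|/\sqrt3$. Conjugating $h_k$ by an element of $F$ gives a rotation $w\in\Gamma$ by $\theta_k$ about a unit vector $y$ with $|y-z|\le\varepsilon$. Then $|w|\le Cl^{1/4}$, and
$$\|J_yf\|\ge\|J_zf\|-\varepsilon l\|f\|\ge l\|f\|/2 .$$
Finally, $|1-e^{-im\theta_k}|\ge\frac2\pi|m|\theta_k$ for $|m|\le l$. Therefore
$$\|f-R_wf\|\ge\frac2\pi\theta_k\|J_yf\|\ge\frac{\theta_0}{200\pi}\|f\| .\qquad ∎$$

**Lemma 6.** *Let $f,h\in\mathcal H_{<L}:=\bigoplus_{l<L}\mathcal H_l$, and let $r\ne I$ be a rotation. Then, on $\mathcal H_s$,*
$$|\operatorname{tr}(M_fM_hR_r)|\le\frac{10L^3\,\|f\|\,\|h\|}{\|r-I\|_{\rm op}} .$$

*Proof.* Assume $\|f\|=\|h\|=1$. Choose the frame so that $r$ is the rotation by $\theta$ about the third axis.

For $\varphi\in\mathcal H_{<L}$, the formula for $J_+$ gives $\|J_+\varphi\|\le L\|\varphi\|$. The addition formula gives $\|\varphi\|_\infty\le L\|\varphi\|$, as $\dim\mathcal H_{<L}=L^2$. Since $J_+$ is a derivation commuting with $\Pi$, we have $[J_+,M_\varphi]=M_{J_+\varphi}$. Hence $X=M_fM_h$ satisfies
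$$\|X\|_{\rm op}\le L^2,\qquad \|[J_+,X]\|_{\rm op}\le2L^3 .$$

Let $x_m=\langle XY_m,Y_m\rangle$, where $(Y_m)$ is the basis of $\mathcal H_s$ above. Then
$$\langle[J_+,X]Y_m,Y_{m+1}\rangle=\sqrt{(s-m)(s+m+1)}\,(x_m-x_{m+1}),$$
and so
$$\sum_{m=-s}^{s-1}|x_m-x_{m+1}|\le2L^3\cdot2\sum_{k=1}^s\frac1{\sqrt{ks}}\le8L^3 .$$
Since $\operatorname{tr}(XR_r)=\sum_mx_me^{-im\theta}$, summation by parts gives
$$|1-e^{-i\theta}|\,|\operatorname{tr}(XR_r)|\le2L^2+8L^3 .$$
It remains to note that $|1-e^{-i\theta}|=\|r-I\|_{\rm op}$. ∎

*Proof of Theorem 2.* Put $L=T^2$.

**Differences.** Let $b\in\mathcal H_{<L}$ and $g\in S$, and take $K$ from Lemma 3. Its coefficients $k_w$ lie in $\mathcal H_{<L}$, and $\Pi K=\sum_wM_{k_w}R_w$ on $\mathcal H_s$. By (3),
$$\operatorname{Var}_s(b-R_gb)\le\frac1d\sum_j\|\Pi K\psi_j\|^2=\frac1d\sum_{w,w'}\operatorname{tr}\big(M_{\bar k_{w'}}M_{k_w}R_{ww'^{-1}}\big).$$
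The terms with $w=w'$ contribute $\sum_w\nu(k_w)^2$. For the others, $1\le|ww'^{-1}|\le4T$ and Lemma 6 applies. Using (4) for both $\nu$ and $\|\cdot\|$, we obtain
$$\operatorname{Var}_s(b-R_gb)\le\frac{4q}T\,\nu(b)^2+\frac{40\,T^6q^{2T}}{d\,\delta(4T)}\,\|b\|^2 . \tag{7}$$

**Decomposing $a$.** Write $a=\sum_{l\ge1}a_l$ with $a_l\in\mathcal H_l$. By Lemma 5, the operator $D=\sum_{g\in S}(I-R_g)(I-R_g)^*$ satisfies $D\ge c\,l^{-1/2}$ on $\mathcal H_l$. Put $b_{g,l}=(I-R_g)^*D^{-1}a_l\in\mathcal H_l$. Then
$$a_l=\sum_{g\in S}(b_{g,l}-R_gb_{g,l}),\qquad \sum_{g\in S}\|b_{g,l}\|^2=\langle a_l,D^{-1}a_l\rangle\le C\,l^{1/2}\|a_l\|^2 .$$
With $b_g=\sum_{1\le l<L}b_{g,l}$ and $a'=\sum_{l\ge L}a_l$, we have
$$a=a'+\sum_{g\in S}(b_g-R_gb_g).$$
Clearly $\|b_g\|^2\le CT\|a\|^2$. Lemma 4 gives
$$\operatorname{Var}_s(a')\le\frac{10}T\|a\|^2,\qquad \nu(b_g)^2\le C\sum_l l^{-1/2}\,l^{1/2}\|a_l\|^2=C\|a\|^2 .$$
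Now (1) follows from (7), the triangle inequality for $\sqrt{\operatorname{Var}_s}$, and $T^7\le Cq^T$.

**Algebraic rotations.** We use the standard Liouville argument, as in [GJS]. Let the entries of the $g_i$ lie in a number field of degree $p$. Choose an integer $m\ge1$ such that the matrices $mg$, $g\in S$, have algebraic integer entries. Let $B\ge m$ bound the operator norms of all their Galois conjugates.

If $|w|=n\ge1$, then $m^n(w-I)$ has a nonzero entry $\xi$. This is an algebraic integer whose conjugates have modulus at most $2B^n$. Its norm is a nonzero integer, so $|\xi|\ge(2B^n)^{1-p}$. Hence $\delta(n)\ge(2B)^{-pn}$.

Take $T=\lfloor c\log s\rfloor$, with $c$ so small that $q^{3T}(2B)^{4pT}\le\sqrt s$. Then (1) gives $\operatorname{Var}_s(a)\le C\|a\|^2/\log s$. The finitely many $s\geq 2$ with $T=0$ are covered by (6). ∎

**A rate for generic rotations.** Kaloshin and Rodnianski [KR] proved that for Haar-almost every pair $(g_1,g_2)$ there is $B>1$ such that $\|w-I\|_{\rm op}\ge B^{-|w|^2}$ for all nontrivial reduced words $w$. For such pairs, taking $T=\lfloor c\sqrt{\log s}\rfloor$ in (1) gives $\operatorname{Var}_s(a)\le C\|a\|^2/\sqrt{\log s}$.

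## Appendix. Regular graphs

The paper [BLL] also reproves the graph theorem of [ALM]. For completeness we derive it from (5). Nothing above depends on this appendix, and on graphs the argument is essentially that of [A].

Let $G$ be a $(q+1)$-regular graph on $k$ vertices, $q\ge2$, with adjacency matrix $A$ and orthonormal eigenbasis $(\psi_j)$. Norms now use counting measure. Suppose that $\Delta=q+1-A$ is at least $\gamma>0$ on functions of mean zero. Suppose also that at most $\eta k$ vertices have injectivity radius less than $2T$. We claim that for $a$ of mean zero,
$$\frac1k\sum_j|\langle a\psi_j,\psi_j\rangle|^2\le C_q\Big(\frac{\|a\|^2}{k\gamma T}+\eta\, q^{2T}\|a\|_\infty^2\Big). \tag{8}$$

We may take $a$ real. Put $f=(\Delta+1/T)^{-1}a$, so that $a=\Delta f+f/T$. The maximum principle and the spectral theorem give
$$\|f\|_\infty\le T\|a\|_\infty,\qquad \|f/T\|^2\le\frac{\|a\|^2}{\gamma T},\qquad \langle\Delta f,f\rangle\le\frac{\|a\|^2}\gamma .$$
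The left side of (8) for $f/T$ is at most $\|f/T\|^2/k$, so it remains to treat $\Delta f$.

Identity (5) holds on the universal cover for each oriented edge $(x,y)$, and reversing the edge exchanges $\alpha_n$ and $\beta_n$. Multiply it by $\frac12(f(x)-f(y))$, sum over the oriented edges of $G$, and average over $n<T$. This gives $\langle(\Delta f)\psi,\psi\rangle=\operatorname{Re}\langle K\psi,\psi\rangle$, where
$$K(z,z')=\sum_{n<T}\ \sum_{(x_0,\dots,x_{2n+2})}\frac{f(x_{n+1})-f(x_{n+2})}{Tq^n}.$$
The inner sum is over non-backtracking paths from $z$ to $z'$.

If $z$ has injectivity radius at least $2T$, the paths from $z$ have distinct endpoints. These rows together contribute at most $\frac{2q}T\langle\Delta f,f\rangle$ to $\|K\|_{HS}^2$. Every other row has $\ell^1$ norm at most $C_qq^T\|a\|_\infty$. Since $\sum_j|\langle K\psi_j,\psi_j\rangle|^2\le\|K\|_{HS}^2$, this proves (8).

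If at most $\eta k$ vertices have injectivity radius less than $R$, take $T=\lfloor\min\{R/2,\ \log(1/\eta)/(4\log q)\}\rfloor$. When $T=0$, use the trivial bound $\|a\|^2/k$. This yields the estimate of [BLL, Theorem 4].
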